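\documentclass[12pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hypdim}{\dim_{\mathrm{hyp}}}
\newcommand{\evdim}{\operatorname{edim}_{\mathrm{hyp}}}
\newcommand{\PS}{\operatorname{PS}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Dn}[1]{\lVert \mathrm{D}#1\rVert}

\title[Poincar\'e functions and rescaling]{Eventual hyperbolic dimension of
Poincar\'e functions: a short proof by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

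\begin{document}

\begin{abstract}
Let $L$ be a Poincar\'e function of an entire function $f$. DeZotti and
Rempe-Gillen proved that the eventual hyperbolic dimension of $L$ is at least
the hyperbolic dimension of $f$, with equality when $f$ is a topological
Collet--Eckmann polynomial with connected Julia set. In the latter case they
also showed that $\hypdim(L)<2$ if $L$ is of disjoint type.

We give short proofs of these results. An elementary rescaling replaces
Wiman--Valiron theory and the Ahlfors islands theorem. An area estimate
replaces quasiconformal rigidity, and applies whenever $L$ is hyperbolic.
\end{abstract}
\maketitle

\section{Introduction}

In the measurable dynamics of a transcendental entire function, the Hausdorff
dimension of the Julia set is often not the relevant exponent. For hyperbolic
exponential maps this dimension is two, whereas the natural conformal measures,
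constructed by Urba\'nski and Zdunik \cite{UZ03}, have a smaller exponent.
That exponent is the \emph{hyperbolic dimension} of Shishikura \cite{Shi98},
which is also the dimension of the radial Julia set \cite{Rem09a}. DeZotti and
Rempe-Gillen \cite{DR20} isolated the contribution of the essential singularity
to this quantity, and computed it for a natural class of functions. This
article gives a simpler proof of their results.

\subsection*{Poincar\'e functions}
Suppose that a nonlinear entire function $f$ has a repelling fixed point
$\xi_0$ of multiplier $\rho$. A \emph{Poincar\'e function}, or
\emph{lineariser}, of $f$ at $\xi_0$ is an entire function $L$ with
$L(0)=\xi_0$, $L'(0)\neq0$ and
\begin{equation}\label{eq:functional}
  L(\rho^n z)=f^n(L(z))\qquad(z\in\C,\ n\geq0).
\end{equation}
A comparison of degrees shows that $L$ is transcendental. We impose no
normalisation on $L'(0)$.

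\subsection*{Hyperbolic sets and their dimensions}
A compact set $K\subset\C$ is \emph{hyperbolic} for an entire function $g$ if
$g(K)\subset K$ and $|(g^p)'|\geq\lambda$ on $K$, for some $p\geq1$ and
$\lambda>1$. The supremum of the Hausdorff dimensions of these sets is
$\hypdim(g)$. The \emph{eventual hyperbolic dimension} of \cite{DR20} is
\[
 \evdim(g)=\lim_{R\to\infty}\sup\{\dim K\colon
   K\subset\{|z|\geq R\}\text{ is hyperbolic for }g\}.
\]
A transcendental entire function $g$ is itself called \emph{hyperbolic} if the
closure $\PS(g)$ of the union of its singular orbits is a compact subset of the
Fatou set. These orbits then converge to attracting cycles. If the Fatou set is
also connected, $g$ is of \emph{disjoint type}.

\subsection*{Dimensions of linearisers}
We prove both main theorems of \cite{DR20}. The topological Collet--Eckmann
(TCE) condition is recalled in Section~\ref{sec:prelim}. Chebyshev polynomials
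are understood up to sign.

\begin{thm}[Linearisers of TCE polynomials]\label{thm:main}
Suppose that $P$ is a TCE polynomial of degree at least two whose Julia set is
connected. Every Poincar\'e function $L$ of $P$ satisfies
\[ 1\leq\hypdim(P)=\evdim(L)<2. \]
The first inequality is strict unless $P$ is conformally conjugate to a power
map or a Chebyshev polynomial. If $L$ is hyperbolic, for instance of disjoint
type, then $\evdim(L)\leq\hypdim(L)<2$.
\end{thm}

In \cite{DR20}, the last assertion is made for disjoint type only. One half of
the equality needs no hypothesis on the linearised map.

\begin{thm}[Lower bound for all linearisers]\label{thm:lower}
Every Poincar\'e function $L$ of a nonlinear entire function $f$ satisfies
$\evdim(L)\geq\hypdim(f)$.
\end{thm}

\subsection*{Earlier proofs and the present one}
The proof of Theorem~\ref{thm:lower} in \cite{DR20} starts from an iterated
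function system for $f$, whose return times are equalised by a count using
Stirling's formula. The Ahlfors islands theorem connects this system to a chain
of Wiman--Valiron sectors leading to infinity, and derivatives are estimated
along the chain. A second approach to Theorem~\ref{thm:main}, by Mayer and
Urba\'nski \cite{MU20} (see also \cite{May17}), goes through an integral means
spectrum for logarithmic tracts and their H\"older geometry.

We keep the plan of \cite{DR20}: compose many inverse branches near a
hyperbolic set of $f$ with one branch that comes in quickly from infinity, and
then use~\eqref{eq:functional}. We obtain the many branches by covering the
hyperbolic set with pull-backs of one fixed depth, so there are no return times
to equalise. We obtain the remaining branch in a single step, by maximising
\[ \operatorname{dist}(z,\partial D)^k\,|f^k(z)| \]
over a disc $D$. This is the main simplification, and it makes no distinction
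between polynomial and transcendental $f$. Rescaling at a weighted maximum is a
classical device, familiar from Landau's proof of Bloch's theorem and from
Zalcman's lemma \cite{Zal75}. The large exponent in the weight provides the
lower bound on the scale that a dimension estimate needs. Covering by
pull-backs goes back to Bowen \cite{Bow79}; compare \cite{Rem09a}.

Our upper bound for $\evdim(L)$ is a shortened form of the argument in
\cite{DR20}. There the inequality $\hypdim(L)<2$ is then deduced from Rempe's
rigidity theorem \cite{Rem09b} and the distortion of dimension under
quasiconformal maps \cite{GV73}; the same route is taken for other functions in
\cite{BCW26}. We use instead Sullivan's observation \cite{Sul83} that the
preimages of a suitable small disc in the Fatou set are disjoint, and so have
summable spherical areas.

No result of \cite{DR20,MU20,May17} is used. Apart from the classical theorems
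of Koebe, Montel, Picard and Rouch\'e and the basics of iteration theory,
everything we quote is stated in the next section. The quoted results on TCE
maps concern only the polynomial $P$, and are also inputs to \cite{DR20}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $D(a,r)$ for an open disc, $J(g)$ for the Julia set, and
$M(r,g)=\max_{|z|\leq r}|g(z)|$. A \emph{branch of $g^{-n}$} on a disc is a
holomorphic map $\ph$ with $g^n\circ\ph=\mathrm{id}$. Branches are univalent,
and distinct branches of $g^{-n}$ on the same disc have disjoint images. In
$\inf|\ph'|$, the infimum is taken over this disc. Hyperbolic sets lie in the
Julia set.

We use the \emph{blowing-up property} of a nonlinear entire function $g$; see
\cite{Bea91,Ber93}. There is a set $E(g)$ with at most one point such that, if
$U$ is open and meets $J(g)$, and $Q\subset\C\setminus E(g)$ is compact, then
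$g^m(U)\supset Q$ for all large $m$.

The next statement is standard; see \cite[Section~2]{Rem09a}. The set in
question is the limit set of the system. It is hyperbolic by the Schwarz lemma,
and its dimension is estimated by Bowen's formula.

\begin{lem}[Iterated function systems]\label{lem:ifs}
Let $g$ be entire, and let $\Phi_1,\dots,\Phi_p$ be distinct branches of
$g^{-1}$ on a disc $B$, with images relatively compact in $B$. If $t>0$ and
$\sum_i\inf|\Phi_i'|^t\geq1$, then $B$ contains a hyperbolic set for $g$ of
dimension at least $t$.
\end{lem}

\subsection*{Pressure and the TCE condition}
Let $P$ be a polynomial of degree at least two. For $w$ outside a set of
Hausdorff dimension zero, the \emph{pressure}
\[
 \mathcal P(t)=\limsup_{n\to\infty}\frac1n\log
   \sum_{v\in P^{-n}(w)}|(P^n)'(v)|^{-t}\qquad(t>0)
\]
does not depend on $w$. It is a convex function whose first zero is
$\hypdim(P)$ \cite{Prz99,PRLS04}. One of the equivalent forms of the TCE
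condition is that $\mathcal P(t)<0$ for large $t$ \cite{PRLS03}.

\begin{thm}[Known facts on TCE polynomials]\label{thm:tce}
Let $P$ be a TCE polynomial.
\begin{enumerate}
\item $\mathcal P(t)<0$ for every $t>\hypdim(P)$.
\item $\hypdim(P)=\dim J(P)<2$.
\item If $J(P)$ is connected and $P$ is not conformally conjugate to a power
 map or a Chebyshev polynomial, then $\dim J(P)>1$.
\end{enumerate}
\end{thm}

Part (a) follows from convexity. For (b), see \cite{Prz98} and
\cite[Theorem~4.3]{PRLS03}. Part (c) is due to Zdunik \cite{Zdu90}; see also
\cite[Theorem~2]{PZ20}.

\subsection*{Pull-backs along a hyperbolic set}
One covering argument serves for both the lower and the upper bounds.

\begin{lem}[Many inverse branches]\label{lem:branches}
Let $K$ be a hyperbolic set of an entire function $g$, and let $\eps>0$. There
are discs $D_1,\dots,D_q$, centred on $K$, with the following property. If
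$X\subset K$ and $0<t<\dim X$, then there is $\beta>0$ such that, for every
large $n$, some $D_j$ carries a finite family $\F$ of branches of $g^{-n}$ for
which
\begin{enumerate}
\item $\sum_{\ph\in\F}\inf|\ph'|^t\geq e^{\beta n}$;
\item each $\ph(D_j)$ meets $X$ and has diameter at most $e^{-\beta n}$;
\item the sets $g^i(\ph(D_j))$, $0\leq i\leq n$, lie within distance $\eps$
 of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in K$, let $\ph_{x,n}$ be the local inverse of $g^n$ taking $g^n(x)$ to
$x$. Suppose that $|(g^p)'|\geq\lambda>1$ on $K$. By compactness, there is
$\eta_0>0$ such that each $\ph_{x,p}$ is defined on $D(g^p(x),\eta_0)$ and
satisfies $|\ph_{x,p}'|\leq\lambda^{-1/2}$ there. It maps this disc into
$D(x,\eta_0)$, so these branches can be composed. After decreasing $\eta_0$ to
allow for the fewer than $p$ remaining steps, we obtain $C\geq1$ and
$\kappa\in(0,1)$ such that
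\[
 |\ph_{x,n}'|\leq C\kappa^n\quad\text{on }D(g^n(x),\eta_0)
 \qquad(x\in K,\ n\geq0).
\]

Cover $K$ by discs $D_j=D(y_j,\eta)$, $1\leq j\leq q$, where $y_j\in K$ and
$\eta=\min\{\eta_0/3,\eps/(2C)\}$. Let $\F_j$ consist of the restrictions to
$D_j$ of those $\ph_{x,n}$ for which $x\in X$ and $g^n(x)\in D_j$. For such a
branch $\ph$ we have $g^i\circ\ph=\ph_{g^i(x),n-i}$, so $g^i(\ph(D_j))$
contains $g^i(x)$ and has diameter at most $2\eta C\kappa^{n-i}$. This gives
(c), and (b) for small $\beta$ and large $n$. The family $\F_j$ is finite,
since $y_j$ has finitely many preimages under $g^n$ in a bounded set.

Each $\ph\in\F_j$ is univalent on $D(y_j,2\eta)$, so
$\diam\ph(D_j)\leq C'\inf|\ph'|$ by Koebe's theorem. Fix $s\in(t,\dim X)$. The
sets $\ph(D_j)$ cover $X$, and their diameters tend to zero uniformly. Hence,
for large $n$,
\[
 1\leq\sum_{j=1}^q\sum_{\ph\in\F_j}(\diam\ph(D_j))^s
  \leq (C')^s(C\kappa^n)^{s-t}\sum_{j=1}^q\sum_{\ph\in\F_j}\inf|\ph'|^t .
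\]
So one of the $\F_j$ satisfies (a), provided that $\beta<(s-t)\log(1/\kappa)$
and $n$ is large.
\end{proof}

\section{Vanishing partition functions and hyperbolic dimension}

Let $\Dn{g(z)}=|zg'(z)/g(z)|$ be the derivative of $g$ in the cylindrical
metric $|dz|/|z|$. The corresponding \emph{partition function} is
\[ Z_t(g,w)=\sum_{z\in g^{-1}(w)}\Dn{g(z)}^{-t}\in[0,\infty]
   \qquad(t>0,\ w\neq0). \]

\begin{lem}[Small partition functions]\label{lem:small}
Let $K\subset\C\setminus\{0\}$ be a hyperbolic set of a transcendental entire
function $g$. If $Z_t(g,w)\leq1$ for all $w\in J(g)$ in a neighbourhood of $K$,
then $\dim K\leq t$.
\end{lem}

\begin{proof}
Let $U$ be the closed $\eps$-neighbourhood of $K$, with $\eps$ so small that
$0\notin U$ and the hypothesis holds on $U\cap J(g)$. For $w\in U\cap J(g)$,
the chain rule and induction give $\sum\Dn{g^n(z)}^{-t}\leq1$, the sum being
over those $z\in g^{-n}(w)$ with $z,g(z),\dots,g^{n-1}(z)\in U$. For these
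points, $\Dn{g^n(z)}$ and $|(g^n)'(z)|$ are uniformly comparable. If
$\dim K>t$, this contradicts parts (a) and (c) of Lemma~\ref{lem:branches},
with $X=K$ and $w$ the centre of $D_j$.
\end{proof}

The infimum of the numbers $t$ satisfying the next hypothesis is called the
\emph{vanishing exponent} in \cite{DR20}.

\begin{prop}[Upper bounds]\label{prop:upper}
Let $g$ be a transcendental entire function and let $t>0$. Suppose that
$Z_t(g,w)\to0$ as $w\to\infty$. Then $\evdim(g)\leq t$. If moreover $g$ is
hyperbolic and $t<2$, then $\hypdim(g)<2$.
\end{prop}

\begin{proof}
The first assertion is immediate from Lemma~\ref{lem:small}. So let $g$ be
hyperbolic and $t<2$, and write $J=J(g)$. We shall show that
$\sup_JZ_2(g^n,\cdot)\to0$, and then lower the exponent slightly.

The preimages of $w$ tend to infinity uniformly as $w\to\infty$, so the
hypothesis survives conjugation by a translation. We may therefore assume that
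$0\in\PS(g)$; in particular, $0\notin J$. Let $\Omega$ be the unbounded
component of $\C\setminus\PS(g)$. By the maximum principle, the iterates are
uniformly bounded on the other components, so $J\subset\Omega$.

If $D(a,2r)\subset\Omega$, then all branches $\ph$ of all $g^{-n}$ are defined
on this disc and omit $0$. Koebe's theorem, applied to $\log\ph$, shows that
the values of $Z_t(g,\cdot)$ on $D(a,r)$ are comparable. Since $\Omega$ is
connected and $Z_t(g,\cdot)$ is finite near infinity, this function is locally
bounded on $\Omega$. As $Z_2\leq Z_t^{2/t}$, we can choose $M$ and $R$ such
that
\[
 Z_t(g,\cdot)\leq M\ \text{ and }\ Z_2(g,\cdot)\leq M\ \text{ on }J,\qquad
 Z_2(g,w)\leq\tfrac12\ \text{ for }|w|>R .
\]
Put $J_R=J\cap\overline{D(0,R)}$ and
$b_n(w)=\sum_{z\in g^{-n}(w)\cap J_R}\Dn{g^n(z)}^{-2}$.

\begin{claim}
$b_n\to0$ uniformly on $J_R$.
\end{claim}

By compactness, it suffices to consider $w\in J_R\cap D(a,r)$, where $a\in J_R$
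and $D(a,2r)\subset\Omega$. By the blowing-up property, $D(a,r)$ contains a
non-periodic point of an attracting basin. A small disc $Q\subset D(a,r)$
around this point is disjoint from all its forward images, so the sets
$g^{-n}(Q)$ are pairwise disjoint.

Let $\ph$ be a branch of $g^{-n}$ on $D(a,2r)$ with $\ph(w)\in J_R$. As $\ph$
omits $0$, the one-quarter theorem gives $|\ph'(w)|\leq4R/r$. By the distortion
theorem, $\ph(Q)\subset D(0,R')$ and
$|w\ph'(w)/\ph(w)|^2\leq C\area\ph(Q)$, with $R'$ and $C$ independent of $n$,
$\ph$ and $w$. Summing over $\ph$, we get
\[ b_n(w)\leq C\area\bigl(g^{-n}(Q)\cap D(0,R')\bigr). \]
The right-hand side is summable in $n$, which proves the claim.

Now let $s_n=\sup_JZ_2(g^n,\cdot)\leq M^n$. By the chain rule,
\begin{align*}
 Z_2(g^{n+1},w)&=\sum_{z\in g^{-1}(w)}\Dn{g(z)}^{-2}Z_2(g^n,z)\leq\tfrac12s_n
   &&(w\in J\setminus J_R),\\
 Z_2(g^{n+1},w)&=\sum_{z\in g^{-n}(w)}\Dn{g^n(z)}^{-2}Z_2(g,z)
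   \leq Mb_n(w)+\tfrac12s_n &&(w\in J_R).
\end{align*}
Thus $s_{n+1}\leq s_n/2+o(1)$, and so $s_n\to0$. Fix $p$ with $s_p<1$. If
$\alpha>0$ is small and $u=\alpha t+2(1-\alpha)$, then H\"older's inequality
gives
\[ Z_u(g^p,w)\leq M^{p\alpha}s_p^{1-\alpha}\leq1\qquad(w\in J). \]
Every hyperbolic set of $g$ is hyperbolic for $g^p$. So Lemma~\ref{lem:small}
yields $\hypdim(g)\leq u<2$.
\end{proof}

\section{Poincar\'e functions and rescaled iterates}

In this section and the next, $f$ is a nonlinear entire function, and $L$ is a
Poincar\'e function at a fixed point of multiplier $\rho$. The following lemma
says that one can pass from a piece of size $e^{-o(N)}$ in a given disc to the
scale $|\rho|^N$, using only $o(N)$ iterations.

\begin{lem}[Rescaling]\label{lem:rescale}
Let $y\in J(f)$ have a bounded orbit, and let $D=D(y,r)$ with $r\leq1$. For
large $k$ there are points $z_k$, numbers $\tau_k\in(0,1)$ and positive
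integers $N_k$ such that
\begin{equation}\label{eq:scales}
 D(z_k,k\tau_k)\subset D,\qquad k=o(N_k),\qquad\log(1/\tau_k)=o(N_k),
\end{equation}
and such that a subsequence of
\[ h_k(\zeta)=\rho^{-N_k}f^k(z_k+\tau_k\zeta) \]
converges locally uniformly to a non-constant entire function.
\end{lem}

\begin{proof}
Put $\delta(z)=r-|z-y|$. Let $H_k$ be the maximum of $\delta(z)^k|f^k(z)|$ on
$\overline D$, and let $z_k\in D$ be a point where it is attained.

By the blowing-up property, some $f^m(D(y,r/2))$ contains a circle $\{|w|=s\}$
with $s>M(1,L)$. By the maximum principle and \eqref{eq:functional},
\[
 H_k\geq(r/2)^kM(s,f^{k-m})\geq(r/2)^kM(|\rho|^{k-m},L)\qquad(k\geq m).
\]
As $L$ is transcendental, $H_k^{1/k}\to\infty$. In particular, for large $k$ we
have $H_k\geq1$, and also $z_k\neq y$, because the orbit of $y$ is bounded.

Set $R_k=|f^k(z_k)|$ and $\tau_k=\delta(z_k)/k$, and define $N_k$ by
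$|\rho|^{N_k}\leq R_k<|\rho|^{N_k+1}$. Since $R_k\geq H_k$, we have $k=o(N_k)$.
Since $\delta(z_k)^kR_k=H_k\geq1$, we have
\[ \log(1/\tau_k)\leq\log k+\frac{\log R_k}{k}=o(N_k). \]
This proves \eqref{eq:scales}.

If $|\zeta|<k$, then $\delta(z_k+\tau_k\zeta)\geq\delta(z_k)(1-|\zeta|/k)$. So
the choice of $z_k$ gives
\[ |h_k(\zeta)|\leq|\rho|\,(1-|\zeta|/k)^{-k}. \]
The right-hand side tends to $|\rho|e^{|\zeta|}$ locally uniformly. By Montel's
theorem, a subsequence converges to an entire function. Finally, the gradient
of $k\log\delta+\log|f^k|$ vanishes at $z_k$, and $|\nabla\delta|=1$ there.
Hence
\[ \frac{|(f^k)'(z_k)|}{R_k}=\frac{k}{\delta(z_k)}=\frac1{\tau_k}. \]
So $|h_k'(0)|=R_k/|\rho|^{N_k}\geq1$, and the limit is not constant.
\end{proof}

\section{A lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K$ be a hyperbolic set of $f$, and let $0<t<\dim K$. We must find
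hyperbolic sets of $L$ of dimension at least $t$ arbitrarily far from the
origin.

\smallskip
\emph{A disc in the dynamical plane of $f$.}
Let $D_1,\dots,D_q$ be the discs of Lemma~\ref{lem:branches}, for $g=f$ and
$\eps=1$. Since $K$ is uncountable, there is $y\in K\setminus E(f)$ that is not
a critical value of any iterate of $f$. By the blowing-up property, there is
$m$ such that $y\in f^m(D_j)$ for all $j$. So on a small disc $D$ centred at
$y$ there are branches $\chi_j\colon D\to D_j$ of $f^{-m}$ with
$\inf|\chi_j'|>0$. Apply Lemma~\ref{lem:rescale} to $D$. From now on, $k$ runs
through a subsequence along which $h_k\to h$, with $h$ non-constant.

\smallskip
\emph{A disc in the domain of $L$.}
By Picard's theorem, all but countably many points of $K$ have the form $L(b)$,
where $b=h(\zeta)\neq0$ and $(L\circ h)'(\zeta)\neq0$. For each such $b$,
consider the discs $B_i=D(b,i\sigma)$, $i=1,2,3,4$. We take $\sigma>0$ so small
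that $0\notin B_4$, that $L$ is univalent on $B_4$, and that a branch $\psi$ of
$h^{-1}$ is defined on $B_4$. Countably many of the open sets $L(B_1)$ cover
all but countably many points of $K$. Hence we can fix $b$ such that
\[ X=K\cap L(B_1)\quad\text{satisfies}\quad\dim X>t . \]
Write $\ell=(L|_{B_4})^{-1}$. Since $h_k\circ\psi\to\mathrm{id}$ locally
uniformly on $B_4$, Rouch\'e's theorem provides, for large $k$, branches
$\psi_k$ of $h_k^{-1}$ that converge uniformly to $\psi$ on a neighbourhood of
$\overline{B_3}$. On $B_3$, therefore, $|\psi_k|$ is bounded above and
$|\psi_k'|$ is bounded away from zero, uniformly for large $k$.

Apply Lemma~\ref{lem:branches} to $X$ at depth $n-m$, and precompose the
resulting branches with the appropriate $\chi_j$. Note that $\overline X$ is a
compact subset of $L(B_2)$. After decreasing $\beta>0$, we obtain for
\emph{every} large $n$ a finite family $\F_n$ of branches of $f^{-n}$ on $D$
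such that
\begin{equation}\label{eq:family}
 \ph(D)\subset L(B_2)\quad(\ph\in\F_n),\qquad
 \sum_{\ph\in\F_n}\inf|\ph'|^t\geq e^{\beta n}.
\end{equation}

\smallskip
\emph{The iterated function system.}
Let $k$ be large, and write $N=N_k$. By \eqref{eq:scales}, the map
$z_k+\tau_k\psi_k$ sends $B_3$ into $D$. For $\ph\in\F_{N-k}$, define
\[
 \Phi_\ph\colon B_3\to B_2,\qquad
 \Phi_\ph(z)=\ell\bigl(\ph(z_k+\tau_k\psi_k(z))\bigr).
\]
These maps have pairwise disjoint images. By \eqref{eq:functional},
\[
 L(\rho^N\Phi_\ph(z))=f^N\bigl(\ph(z_k+\tau_k\psi_k(z))\bigr)
   =f^k(z_k+\tau_k\psi_k(z))=\rho^Nh_k(\psi_k(z))=\rho^Nz .
\]
So they are inverse branches of $z\mapsto\rho^{-N}L(\rho^Nz)$, which is
linearly conjugate to $L$. By \eqref{eq:family}, there is $c>0$, independent of
$k$, such that
\[
 \sum_{\ph\in\F_{N-k}}\inf|\Phi_\ph'|^t\geq c\,\tau_k^t\,e^{\beta(N-k)} .
\]
By \eqref{eq:scales}, the right-hand side is $e^{\beta N-o(N)}$, which exceeds
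$1$ for large $k$. Lemma~\ref{lem:ifs} now shows that $L$ has a hyperbolic set
of dimension at least $t$ in $\rho^NB_3$. As $0\notin\overline{B_3}$, these
discs tend to infinity with $k$.
\end{proof}

\section{Linearisers of polynomials}

It remains to verify the hypothesis of Proposition~\ref{prop:upper}.

\begin{lem}[Vanishing for linearisers]\label{lem:vanish}
Let $P$ be a polynomial of degree $d\geq2$ with connected Julia set, let $L$ be
a Poincar\'e function of $P$, and let $t>1$. Suppose that
\[ \Theta(w)=\sum_{n\geq1}\ \sum_{v\in P^{-n}(w)}|(P^n)'(v)|^{-t} \]
is finite at some point of the basin of infinity. Then $Z_t(L,w)\to0$ as
$w\to\infty$.
\end{lem}

\begin{proof}
The basin of infinity is connected. Since $J(P)$ is connected, the basin
contains no critical value of any iterate. So $\Theta$ is locally bounded
there, by Koebe's theorem. Write $Z(w)=Z_t(L,w)$. Differentiating
\eqref{eq:functional}, we find
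\begin{equation}\label{eq:derivative}
 zL'(z)=(P^n)'(v)\cdot uL'(u)\qquad\text{when }z=\rho^nu\text{ and }v=L(u).
\end{equation}

Choose $r>0$ such that $L$ is univalent on $D(0,2r)$. Choose $R>M(r,L)$ such
that $\{|w|\geq R\}$ lies in the basin of infinity. If $|w|\geq R$, then each
$z\in L^{-1}(w)$ has the form $\rho^nu$, with $n\geq1$ and
$r/|\rho|<|u|\leq r$. The point $v=L(u)$ belongs to $P^{-n}(w)$, and the pair
$(n,v)$ determines $z$. Since $|uL'(u)|$ is bounded away from zero,
\eqref{eq:derivative} gives $Z(w)\leq C|w|^t\Theta(w)$. So $Z$ is bounded on
each annulus $\{R\leq|w|\leq R'\}$.

Next, $L^{-1}(w)$ is the disjoint union of the sets $\rho L^{-1}(v)$, for
$v\in P^{-1}(w)$. For large $w$, the case $n=1$ of \eqref{eq:derivative}
therefore gives
\[ Z(w)=\sum_{v\in P^{-1}(w)}\Dn{P(v)}^{-t}Z(v). \]
As $w\to\infty$, the sum of the $d$ coefficients tends to $d^{1-t}<1$. Hence
there are $\kappa<1$ and $R'>R$ such that, for $|w|>R'$, every $v\in P^{-1}(w)$
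satisfies $R\leq|v|\leq|w|/2$, and
\[ Z(w)\leq\kappa\max_{v\in P^{-1}(w)}Z(v). \]
Repeated use of this inequality shows that $Z$ is bounded on $\{|w|\geq R\}$.
It also shows that
$\limsup_{w\to\infty}Z(w)\leq\kappa\limsup_{w\to\infty}Z(w)$, so this upper
limit is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Julia set of $P$ is a non-degenerate continuum, so $1\leq\hypdim(P)<2$ by
Theorem~\ref{thm:tce}(b). The assertion about strict inequality follows from
parts (b) and (c) of that theorem. By Theorem~\ref{thm:lower},
$\evdim(L)\geq\hypdim(P)$.

Let $\hypdim(P)<t<2$. Then $t>1$, and $\mathcal P(t)<0$ by
Theorem~\ref{thm:tce}(a). So $\Theta$ is finite outside a set of dimension
zero, and hence at some point of the basin of infinity. By
Lemma~\ref{lem:vanish} and Proposition~\ref{prop:upper}, we have
$\evdim(L)\leq t$, and also $\hypdim(L)<2$ if $L$ is hyperbolic. Letting $t$
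decrease to $\hypdim(P)$ gives $\evdim(L)=\hypdim(P)$. The inequality
$\evdim(L)\leq\hypdim(L)$ holds by definition.
\end{proof}

\begin{thebibliography}{PRLS04}

\bibitem[BCW26]{BCW26}
W.~Bergweiler, W.~Cui and L.~Wang, \emph{On the Hausdorff dimension of the set
of non-escaping points in the Julia set}, arXiv:2609.15412, 2026.

\bibitem[Bea91]{Bea91}
A.~F. Beardon, \emph{Iteration of rational functions}, Graduate Texts in
Mathematics 132, Springer, 1991.

\bibitem[Ber93]{Ber93}
W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math.
Soc. \textbf{29} (1993), 151--188.

\bibitem[Bow79]{Bow79}
R.~Bowen, \emph{Hausdorff dimension of quasi-circles}, Publ. Math. IH\'ES
\textbf{50} (1979), 11--25.

\bibitem[DR20]{DR20}
A.~DeZotti and L.~Rempe-Gillen, \emph{Eventual hyperbolic dimension of entire
functions and Poincar\'e functions of polynomials}, arXiv:2001.06353, 2020.

\bibitem[GV73]{GV73}
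F.~W. Gehring and J.~V\"ais\"al\"a, \emph{Hausdorff dimension and
quasiconformal mappings}, J. London Math. Soc. (2) \textbf{6} (1973), 504--512.

\bibitem[May17]{May17}
V.~Mayer, \emph{A lower bound of the hyperbolic dimension for meromorphic
functions having a logarithmic H\"older tract}, arXiv:1709.02188, 2017.

\bibitem[MU20]{MU20}
V.~Mayer and M.~Urba\'nski, \emph{Thermodynamic formalism and integral means
spectrum of logarithmic tracts for transcendental entire functions}, Trans.
Amer. Math. Soc. \textbf{373} (2020); arXiv:1709.05166.

\bibitem[PRLS03]{PRLS03}
F.~Przytycki, J.~Rivera-Letelier and S.~Smirnov, \emph{Equivalence and
topological invariance of conditions for non-uniform hyperbolicity in the
iteration of rational maps}, Invent. Math. \textbf{151} (2003), 29--63.

\bibitem[PRLS04]{PRLS04}
F.~Przytycki, J.~Rivera-Letelier and S.~Smirnov, \emph{Equality of pressures
for rational functions}, Ergodic Theory Dynam. Systems \textbf{24} (2004),
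891--914.

\bibitem[Prz98]{Prz98}
F.~Przytycki, \emph{Iterations of holomorphic Collet--Eckmann maps: conformal
and invariant measures}, Trans. Amer. Math. Soc. \textbf{350} (1998), 717--742.

\bibitem[Prz99]{Prz99}
F.~Przytycki, \emph{Conical limit set and Poincar\'e exponent for iterations of
rational functions}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2081--2099.

\bibitem[PZ20]{PZ20}
F.~Przytycki and A.~Zdunik, \emph{On Hausdorff dimension of polynomial not
totally disconnected Julia sets}, arXiv:2003.12612, 2020.

\bibitem[Rem09a]{Rem09a}
L.~Rempe, \emph{Hyperbolic dimension and radial Julia sets of transcendental
functions}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1411--1420.

\bibitem[Rem09b]{Rem09b}
L.~Rempe, \emph{Rigidity of escaping dynamics for transcendental entire
functions}, Acta Math. \textbf{203} (2009), 235--267.

\bibitem[Shi98]{Shi98}
M.~Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot
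set and Julia sets}, Ann. of Math. \textbf{147} (1998), 225--267.

\bibitem[Sul83]{Sul83}
D.~Sullivan, \emph{Conformal dynamical systems}, Geometric Dynamics, Lecture
Notes in Mathematics 1007, Springer, 1983, 725--752.

\bibitem[UZ03]{UZ03}
M.~Urba\'nski and A.~Zdunik, \emph{The finer geometry and dynamics of the
hyperbolic exponential family}, Michigan Math. J. \textbf{51} (2003), 227--250.

\bibitem[Zal75]{Zal75}
L.~Zalcman, \emph{A heuristic principle in complex function theory}, Amer.
Math. Monthly \textbf{82} (1975), 813--817.

\bibitem[Zdu90]{Zdu90}
A.~Zdunik, \emph{Parabolic orbifolds and the dimension of the maximal measure
for rational maps}, Invent. Math. \textbf{99} (1990), 627--649.

\end{thebibliography}
\end{document}
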